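# Attaining the optimal sensitivity of transient gravitational wave searches with power-law Gaussian mixture models

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for gravitational wave bursts rank their triggers with learned statistics, such as the log-likelihood ratio of two Gaussian mixture models. Detections are claimed at false alarm probabilities where almost no training triggers remain, so the sensitivity depends on how the statistic extrapolates. Here, we consider populations whose loudness has a power-law tail, and we construct a statistic that uses Gaussian mixtures only for the shape attributes. With $n$ training triggers and about $D$ parameters, it attains the Neyman–Pearson detection probability up to a relative loss of order $(D/n)^{2\beta/(2\beta+\gamma)}$. Here $\gamma$ is the slope of the glitch tail and $\beta$ measures how fast the power law sets in. The bound holds at every false alarm probability $\alpha\le D/n$, however small, and no method improves it by more than a logarithmic factor. When glitch classes have different slopes, the best possible loss is of order $\ln^2(1/\alpha)/n$, and it is also attained. In contrast, we show that a generic ratio of Gaussian mixtures reduces to at best a linear discriminant as $\alpha\to0$. Both this ratio and an idealised boosted-tree weighting can lose an arbitrarily large factor in detection probability. All results are analytical.

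## I. Introduction

Since the observation of GW150914 [1], searches for generic gravitational-wave (GW) transients have been a standard part of every observing run. The coherent WaveBurst (cWB) algorithm [2] identifies *triggers* and describes each by a set of attributes. Most triggers are caused by noise transients, or *glitches*, and the sensitivity of the search depends on how the triggers are ranked.

Gayathri *et al.* [3] replaced hand-tuned cuts by the log-likelihood ratio of two Gaussian mixture models (GMMs), one for signals and one for glitches. They reported a large gain in detection probability. The method was developed further by Lopez *et al.* [4] and Smith *et al.* [5]. The main alternative multiplies the signal-to-noise ratio (SNR) by a function of the output of an XGBoost classifier [6, 7], and is used in the fourth observing run [8]. Each approach is better for some waveforms [5]. To our knowledge, neither has been shown to approach the best possible ranking.

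The difficulty lies in the operating point. The O3a noise model of Ref. [5] has 148 components, or roughly $10^4$ parameters, and is trained on about 690 years of background. At a false alarm rate of one per century, only about seven training triggers lie above threshold. Distribution-free learning bounds [9] give no information when there are fewer such triggers than parameters.

In this work, we use the power-law tail of the loudness distribution to reach this regime. We bound the loss of detection probability for any fit (Theorem 1), and we determine the best possible loss for $n$ training triggers (Theorems 2 and 3). We then treat glitch classes with different slopes (Theorem 4). Finally, we show that the two existing forms of statistic can fall short of the optimum by any factor (Theorem 5).

Several ingredients are known. Likelihood-ratio ranking is standard [10], and matched-filter searches already combine fitted noise tails with other attributes [11]. Capping a likelihood ratio goes back to Huber [12]. The separation of an extreme observation into size and direction comes from extreme value theory. The closest result there is that of Cai, Einmahl and de Haan [13], who consistently estimate an extreme density level set of one population. They give no rate, and they restrict how small its probability may be. Jalalzai *et al.* [14] classify extreme observations when the classes have equal tail indices. Bobbia and Stoev [15] derive optimal scale-free predictors of extreme events. The exponent $2\beta/(2\beta+\gamma)$ is familiar from the estimation of a tail index [16]. Our contribution is the sharp analysis of the receiver operating characteristic (ROC) for two populations with different tails, together with Theorem 5.

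Sec. II introduces the model and Sec. III constructs the statistic. Sec. IV states the results on sensitivity, and Sec. V gives our conclusions. The proofs are in the appendices. Throughout, $C$ and $c$ are positive constants that may change between occurrences.

## II. Gaussian mixture model with a power-law tail

We describe a trigger by its log-loudness $u=\ln(\rho/\rho_0)\ge0$ and by a vector $z\in\mathbb R^d$ of shape attributes. Here $\rho$ is the SNR and $\rho_0$ is the production threshold. A GMM for the shape is

$$
\sum_{j=1}^K w_j\,\mathcal N(z\,|\,\mu_j,\Sigma_j).
$$

Let $\mathcal M_K$ be the set of such mixtures with $|\mu_j|\le\Lambda$ and covariance eigenvalues in $[1/\Lambda,\Lambda]$. We measure errors by the squared Hellinger distance $H^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$.

We write the densities of the signal population $S$ and the glitch population $G$ as

$$
p_s(u,z)=c_s\,a\,e^{-au}s_u(z),\qquad p_g(u,z)=c_g\,\gamma\, e^{-\gamma u}g_u(z),\qquad 0<a<\gamma . \tag{1}
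$$

The signal slope $a$ is known, and equals 3 for sources uniform in Euclidean volume [17]. The glitch slope $\gamma$ is unknown. We set

$$
\theta=\frac a\gamma,\qquad q=\frac{\gamma}{\gamma-a}=\frac1{1-\theta}.
$$

The functions $s_u$ and $g_u$ approach probability densities $s$ and $g$ for loud triggers. The remaining drift above a threshold $t$ is

$$
B_g(t)=\int\sup_{u\ge t}\big(\sqrt{g_u(z)}-\sqrt{g(z)}\big)^2\,dz ,
$$

and $B_s(t)$ is defined in the same way. For rates of convergence we assume, for some $b\ge1$ and $\beta>0$,

$$
B_s(t),\,B_g(t)\le b\,e^{-2\beta t}\quad(t\ge0),\qquad c_s,c_g\in[1/b,\,b]. \tag{2}
$$

This is a form of multivariate regular variation. It allows loudness and shape to be dependent. It also allows additional glitch classes of any shape, provided their slopes are at least $\gamma+2\beta$.

We call the case $s_u=s$, $g_u=g$ *exact scaling*. It holds, for example, for accidental pairs of independent power-law glitches in two detectors. There $u$ is the smaller of the two log-amplitudes, their difference is a shape attribute, and $\gamma$ is the sum of the two slopes.

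As in Ref. [3], we treat the training triggers as independent.

## III. Detection method using power-law GMMs

### A. Log-likelihood ratio statistic

For a statistic $T$, let $P_T(\alpha)$ be the largest detection probability obtained by thresholding $T$ with false alarm probability at most $\alpha$. This is its ROC curve. Let $P_*(\alpha)$ be the largest $S(R)$ over all regions $R$ with $G(R)\le\alpha$. The *loss* of $T$ is $1-P_T(\alpha)/P_*(\alpha)$.

Consider exact scaling. Suppose that a region $R$ accepts a fraction $f(z)$ of the glitches of shape $z$. It then accepts at most a fraction $f(z)^\theta$ of the signals of that shape, with equality for a cut on $u$. For any set $\mathcal Z$ of shapes, Hölder's inequality gives

$$
S(R\cap\{z\in\mathcal Z\})\le\int_{\mathcal Z} s f^\theta\le G(R)^\theta\Big(\int_{\mathcal Z}s^qg^{1-q}\Big)^{1/q}. \tag{3}
$$

For $T=u+\phi(z)$ with $\phi$ bounded above, direct integration gives, for small $\alpha$,

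$$
P_T(\alpha)=\alpha^\theta J(\phi),\qquad J(\phi)=\frac{\int s\,e^{a\phi}}{\big(\int g\,e^{\gamma\phi}\big)^{\theta}} .
$$

If $s/g$ is bounded, the choice $\phi_*=(\gamma-a)^{-1}\ln(s/g)$ attains Eq. (3). Hence

$$
P_*(\alpha)=\alpha^\theta J_*,\qquad J_*=\Big(\int s^qg^{1-q}\Big)^{1/q}.
$$

A cut on SNR alone has $J=1$, so $J_*$ is the full gain available from the shape attributes. The optimal weight does not depend on $\alpha$. It can therefore be learned from triggers far below the detection threshold.

### B. Fitting the models

We keep the training triggers with $u_i>t$ and fit the product of an exponential density in $u-t$ and a GMM in $z$. The likelihood factorises. Its maximum over the slope is the Hill estimate [18], for which $1/\hat\gamma$ is the mean of $u_i-t$. The shape models $\hat s$ and $\hat g$ can be obtained by the usual expectation maximisation (EM) algorithm.

EM need not find a good fit. For Theorem 2 we therefore use a robust variant of maximum likelihood [19] and choose $t$ from the data by Lepski's rule [20]. Appendix C gives the procedure.

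### C. Capped detection statistic

For a cap $M\ge1$, we define

$$
\hat T(u,z)=(\hat\gamma-a)\,u+\min\big\{\ln\hat s(z)-\ln\hat g(z),\ \ln M\big\}. \tag{4}
$$

The cap limits the damage from a rare glitch class that the fit has missed.

The benchmark for $\hat T$ is the optimum $P_M(\alpha)$ against the background measure $\bar G$ obtained by replacing $g_u$ with $\max(g_u,s_u/M)$. If $s_u\le Mg_u$ everywhere, then $P_M=P_*$. In general $\bar G(R)\le G(R)+C/M$, so $P_M(\alpha)\to P_*(\alpha)$ as $M\to\infty$. We also define

$$
A_M=\int s\,\min(s/g,M)^{q-1}\,dz\le M^{q-1}.
$$

If $s\le Mg$, then $A_M=J_*^q\ge1$.

## IV. Sensitivity of the short duration burst search

### A. Detection probability for a given fit

The first result is deterministic. It applies to any fit, including one produced by EM.

**Theorem 1.** *Let $\hat s$ and $\hat g$ be positive probability densities, and let $\hat\gamma>a$ satisfy $\kappa=(\gamma-a)/(\hat\gamma-a)\ge1/2$. For $t_0\ge0$ and $M\ge1$, put*

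$$
E=H^2(g,\hat g)+B_g(t_0)+\frac{H^2(s,\hat s)+B_s(t_0)}{M}+(\kappa-1)^2 .
$$

*Then, for every $\alpha\le c_ge^{-\gamma t_0}A_M/(5M^q)$,*

$$
P_{\hat T}(\alpha)\ge\Big(1-2000\,q^2\,\frac{M^q}{A_M}\,E\Big)P_M(\alpha). \tag{5}
$$

The relative loss is quadratic in the fitting errors and does not grow as $\alpha\to0$. In particular, an error in the slope is not multiplied by $\ln(1/\alpha)$, as it is when an extreme quantile is estimated. The reason is that the ROC curve depends only on the ordering of the triggers. We have not optimised the numerical constant.

### B. Training from $n$ triggers

Let $D=Kd^2\ln(n\Lambda)$. Let $\Delta$ be the larger of the squared Hellinger distances from $s$ and from $g$ to $\mathcal M_K$. The true shape distributions need not be Gaussian mixtures.

**Theorem 2.** *Assume Eqs. (1) and (2), with $\gamma$ in a known interval $[\gamma_-,\gamma_+]$ and $\gamma_->a$. Apply the procedure of Appendix C to $n$ glitch triggers and $n$ signal triggers. With probability at least $1-8/n$,*

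$$
1-\frac{P_{\hat T}(\alpha)}{P_M(\alpha)}\le C\,\frac{M^q}{A_M}\left[\Big(\frac Dn\Big)^{2\beta/(2\beta+\gamma)}+\Delta\right] \tag{6}
$$

*simultaneously for all $M\ge1$ and all $\alpha\le D/n$. The procedure does not use $\gamma$, $\beta$ or $b$. The constant $C$ depends only on $a$, $b$, $\beta$ and $\gamma_\pm$.*

The range $\alpha\le D/n$ is the one left open by distribution-free bounds. It contains the operating point quoted in Sec. I. The next theorem shows that Eq. (6) cannot be improved by trees, neural networks or any other method.

**Theorem 3.** *Let $K\ge3$, $d\ge2$, $M\ge2$ and $\alpha\le Kd^2/n$. Put $\delta_0=(Kd^2/n)^{2\beta/(2\beta+\gamma)}$, and suppose that $M^q\delta_0\le1$ and $\Lambda\ge Cn^2$. Consider any procedure that constructs a statistic from $n$ glitch triggers, even one that knows $S$, $\gamma$, $\beta$ and $\alpha$. There are populations satisfying Eqs. (1) and (2), with*

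$$
s_u\le Mg_u,\qquad \Delta\le1/n,\qquad 1\le A_M\le3/2,
$$

*for which its loss is at least $c\,M^q\delta_0$ with probability at least $1/4$. The constants depend only on $q$.*

The two bounds agree in $n$, $K$, $d$ and $M$, up to the logarithm in $D$.

### C. Glitch classes with different slopes

Under Eq. (2), one slope eventually dominates at every shape. When several classes with different slopes matter at the threshold, it is more natural to use

$$
p_g(u,z)=\sum_{j=1}^Kw_j\,\gamma_je^{-\gamma_ju}\,\mathcal N(z\,|\,\mu_j,\Sigma_j),\qquad w_j>0,\quad\gamma_j>a. \tag{7}
$$

EM keeps its closed form. With responsibilities $r_{ij}$, the only new update is $\gamma_j=\sum_ir_{ij}\big/\sum_ir_{ij}u_i$.

**Theorem 4.** *Let $p_s=ae^{-au}s(z)$ with $s$ a GMM, and let $p_g$ be given by Eq. (7).*

*(a) Suppose that fitted models of the same form have every parameter within $\delta\le1/2$ of its true value. Then for all $\alpha\le1/2$ the loss of $\ln(\hat p_s/\hat p_g)$ is at most $C\delta^2\ln^2[1/(\alpha\delta)]$. The constant depends only on the true models.*

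*(b) Fix $\gamma>a$. For large $n$ and any $\alpha\le1/n$, there are a signal population and two such backgrounds, with $K=2$, $d=1$ and slopes within $n^{-1/2}$ of $\gamma$, with the following property. Any statistic learned from $n$ triggers has loss at least $c\min\{1,\ln^2(1/\alpha)/n\}$, with probability at least $1/4$, under one of the two backgrounds.*

Suppose that the components are distinct and their number is known. Maximum likelihood over a compact parameter set with the truth in its interior then gives $\delta=O_P(n^{-1/2})$ [21]. The required identifiability and nonsingular Fisher information hold because polynomials times exponentials of distinct quadratic forms are linearly independent.

For $\alpha\le1/n$, the loss is therefore of order $\ln^2(1/\alpha)/n$. The optimal ranking can be learned as long as $\ln(1/\alpha)\ll\sqrt n$, and in general no further.

### D. Comparison with cWB plus GMM and cWB plus XGBoost

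The statistic of Refs. [3–5] is the log ratio of two GMMs fitted to all the attributes, loudness included. We call such a pair *generic* if the entries $(\Sigma_j^{-1})_{uu}$ of all the components are distinct. This excludes only a set of parameters of measure zero.

The statistic of Ref. [6] is $\rho W$, where

$$
W=-\frac{\ln(1-0.995\sqrt P)}{5.3}
$$

and $P$ is the classifier output. The SNR input to the classifier is capped, so for loud triggers $P$ depends on shape alone. Under exact scaling, a perfect classifier returns $P=x/(x+x_0)$, where $x=s/g$ and $x_0$ is set by the class weights. Then $W$ lies within constant factors of $\min(x/x_0,1)^{1/2}$.

**Theorem 5.** *Assume exact scaling, with $s$ and $g$ Gaussian mixtures and $s/g$ bounded.*

*(a) Let $T$ be the log ratio of any generic pair of GMMs in $(u,z)$, with any numbers of components. Then*

$$
\limsup_{\alpha\to0}\frac{P_T(\alpha)}{P_*(\alpha)}\le\frac{1}{J_*}\,\sup_{h\in\mathbb R^d}J(h\cdot z).
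$$

*(b) Let $s=\mathcal N(0,\varsigma^2I_d)$ and $g=\mathcal N(0,I_d)$, with $\varsigma<1$ fixed. Let $T=u+\ln\psi(x/x_0)$, where $\psi(x)$ lies within constant factors of $\min(x,1)^p$ and $p\ne1/(\gamma-a)$. Then $\lim_{\alpha\to0}P_T(\alpha)/P_*(\alpha)$ tends to zero as $d\to\infty$, uniformly in $x_0$.*

Part (a) says that the Gaussian tails in $u$ erase all nonlinear shape information at low false alarm probability. For the populations of part (b), Gaussian integration gives

$$
J(h\cdot z)=e^{a(a\varsigma^2-\gamma)|h|^2/2}\le1,\qquad 
J_*=\Big[\varsigma^{1-q}\big(q-(q-1)\varsigma^2\big)^{-1/2}\Big]^{d/q}.
$$

A generic GMM ratio is then asymptotically no better than a cut on SNR. By Theorem 2, $\hat T$ with $M=\varsigma^{-d}$ gains the whole factor $J_*$ as $n\to\infty$. This factor grows exponentially with $d$.

For example, take $a=3$, $\gamma=6$, $\varsigma=1/2$ and $d=7$. Then $J_*=(16/7)^{7/4}\approx4.2$. This is the gain in sensitive volume, and it is equivalent to a factor of about 18 in false alarm probability.

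## V. Conclusion

We have constructed a GMM statistic whose detection probability approaches the Neyman–Pearson optimum at false alarm probabilities beyond the reach of the training set. Its rate of approach is the best possible, up to a logarithm. The changes to the method of Ref. [3] are small. Loudness is modelled by a power law, the mixtures are fitted to the shapes of the louder triggers, and their ratio is capped.

The results have the following limits.

- We have analysed no data and claim no gain for any particular observing run. The tail assumptions must be checked for the chosen attributes, and attributes that grow with SNR must first be combined into scale-free ones.
- Time-shifted triggers share glitches, so the effective $n$ can be smaller than the number of triggers.
- The estimator in Theorem 2 searches a very large finite family. For EM, Theorem 1 bounds the loss in terms of the fitting error that is actually achieved.
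- Theorem 5 concerns the limit $\alpha\to0$ for a fixed statistic, and part (b) treats an idealised classifier.
- Optimality refers to the ranking, for a specified signal population. Significance must still be measured on held-out background.

A natural next step is to evaluate Eqs. (4) and (7) on the trigger sets of Refs. [5, 7].

## Appendix A: Comparison with the optimal region

For $\lambda>0$, let $\mathcal L(R)=S(R)-\lambda G(R)$. Its maximum $\mathcal L_*$ is attained on $R_\lambda=\{p_s>\lambda p_g\}$, and

$$
r(R):=\mathcal L_*-\mathcal L(R)=\int_{R\triangle R_\lambda}|p_s-\lambda p_g| .
$$

Two consequences follow directly:

$$
G(R)=\alpha\ \Longrightarrow\ P_*(\alpha)-S(R)\le r(R), \tag{A1}
$$

$$
G(R)\le\alpha=G(R_\lambda)\ \Longrightarrow\ P_*(\alpha)-S(R)\ge r(R). \tag{A2}
$$

For the lower bounds, consider two backgrounds with optimal regions $R_1$ and $R_2$ at level $\alpha$, and with a common $\lambda$. A single statistic, thresholded at level $\alpha$ under each background, gives nested regions $R_1'$ and $R_2'$.

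If $R_1'\subset R_2'$, every point of $R_1\setminus R_2$ is either wrongly absent from $R_1'$ or wrongly present in $R_2'$. The other inclusion is symmetric. Hence

$$
r_1(R_1')+r_2(R_2')\ge\min_{(i,j)=(1,2),(2,1)}\ \int_{R_i\setminus R_j}\ \min_{k=1,2}\big|p_s-\lambda p_g^{(k)}\big| . \tag{A3}
$$

## Appendix B: Proof of Theorem 1

Define

$$
\sigma_u=s_u/M,\qquad\sigma=s/M,\qquad\hat\sigma=\hat s/M,
$$

$$
\bar g_u=\max(g_u,\sigma_u),\qquad\bar g=\max(g,\sigma),\qquad\tilde g=\max(\hat g,\hat\sigma).
$$

Put $y=\sigma/\bar g$, with $y=0$ where $\bar g=0$. Put $\tilde y=(\hat\sigma/\tilde g)^\kappa$ and $\tilde\sigma=\tilde y\tilde g$. Both $y$ and $\tilde y$ lie in $[0,1]$. Finally, let

$$
A'=A_M/M^q=\int\sigma y^{q-1}=\int\bar g\,y^q .
$$

We may assume $2000q^2E<A'$, since otherwise Eq. (5) is trivial.

*Step 1: an envelope for the errors.* Let

$$
\xi_g(z)=|\sqrt g-\sqrt{\hat g}|+\sup_{u\ge t_0}|\sqrt{g_u}-\sqrt g| ,
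$$

and define $\xi_s$ in the same way from $\sigma$, $\hat\sigma$ and $\sigma_u$. Put $\xi=2\xi_s+\xi_g+|\kappa-1|\sqrt{\tilde g}$.

For $x\in[0,1]$ and $\kappa\ge1/2$, we have $|\partial_\kappa x^{\kappa/2}|\le1/(e\kappa)<1$. Thus $|\sqrt{\tilde\sigma}-\sqrt{\hat\sigma}|\le|\kappa-1|\sqrt{\tilde g}$. A maximum of two numbers changes by no more than the larger of their changes. Therefore, for all $u\ge t_0$,

$$
|\sqrt{\sigma_u}-\sqrt{\tilde\sigma}|+|\sqrt{\bar g_u}-\sqrt{\tilde g}|\le\xi . \tag{B1}
$$

The same bound holds with $\sigma,\bar g$ in place of $\sigma_u,\bar g_u$. Also, $|\sqrt{\sigma_u}-\sqrt\sigma|$ and $|\sqrt{\bar g_u}-\sqrt{\bar g}|$ are each at most $\xi$. Since $\int\tilde g\le2$,

$$
\|\xi\|^2:=\int\xi^2\,dz\le24E\le\frac{A'}{81q^2}. \tag{B2}
$$

*Step 2: a change of variable.* For $t\ge t_0$, let $v=e^{-(\gamma-a)(u-t)}$. The region $R_t=\{\hat T>(\hat\gamma-a)t+\ln M\}$ is exactly $\{v<\tilde y(z)\}$.

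Apply Appendix A to the background $\bar G$, with $\lambda=ac_sMe^{(\gamma-a)t}/(\gamma c_g)$. The integrand of $\mathcal L$ is $ac_sMe^{-au}(\sigma_u-v\bar g_u)$. It is nonpositive for $u\le t$, because there $v\ge1$. For $R\subset\{u>t\}$,

$$
\mathcal L(R)=Z_t\iint_R(\sigma_u-v\bar g_u)\,\nu(dv)\,dz,\qquad Z_t=c_sMe^{-at}, \tag{B3}
$$

where $\nu(dv)=(q-1)v^{q-2}dv$ is a probability measure on $(0,1)$.

*Step 3: the cost of the wrong boundary.* Let

$$
\Gamma=\sqrt{\sigma_u}-\sqrt{v\bar g_u},\qquad\tilde\Gamma=\sqrt{\tilde g}\,\big(\sqrt{\tilde y}-\sqrt v\big).
$$

By Eq. (B1), $|\Gamma-\tilde\Gamma|\le\xi$. On $R_t\triangle R_\lambda$, one of these quantities is positive and the other is not, so both have modulus at most $\xi$. There,

$$
|\sigma_u-v\bar g_u|=|\Gamma|\big(\sqrt{\sigma_u}+\sqrt{v\bar g_u}\big)\le\xi\big(3\xi+2\sqrt{v\tilde g}\big).
$$

Moreover, $\sqrt v$ is confined to an interval of length $2\xi/\sqrt{\tilde g}$. We have

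$$
\sqrt v\,\nu(dv)=2(q-1)v^{q-1}\,d\sqrt v\le2(q-1)\,d\sqrt v .
$$

The integral over $v$ is therefore at most $3\xi^2+8(q-1)\xi^2$. This gives

$$
r(R_t)\le8qZ_t\|\xi\|^2 . \tag{B4}
$$

*Step 4: the size of the optimum.* Evaluate Eq. (B3) on the region $\{v<y\}$. We use

$$
\int_0^y\nu(dv)=y^{q-1},\qquad\int_0^yv\,\nu(dv)=\theta y^q,
$$

together with $\sigma_u\ge\sigma-2\xi\sqrt\sigma$ and $\bar g_u\le\bar g+2\xi\sqrt{\bar g}+\xi^2$. The Cauchy–Schwarz inequality and Eq. (B2) give

$$
\mathcal L_*\ge Z_t\Big[\frac{A'}q-4\sqrt{A'}\,\|\xi\|-\|\xi\|^2\Big]\ge\frac{Z_tA'}{2q}. \tag{B5}
$$

*Step 5: the range of $\alpha$.* Since $\bar g_u\ge\tilde g/2-\xi^2$,

$$
\bar G(R_{t_0})\ge c_ge^{-\gamma t_0}\int\tilde y^q\,(\tilde g/2-\xi^2)\,dz .
$$

On the convex cone $0\le x\le x'$, the function $x^qx'^{\,1-q}$ has partial derivatives of modulus at most $q$. Hence $|\sqrt{\tilde g\tilde y^q}-\sqrt{\bar gy^q}|\le q\xi$, and so $\tilde g\tilde y^q\ge\bar gy^q/2-q^2\xi^2$. With Eq. (B2), this yields

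$$
\bar G(R_{t_0})\ge c_ge^{-\gamma t_0}A'/5 .
$$

The function $t\mapsto\bar G(R_t)$ is continuous and tends to zero. Every $\alpha$ in the stated range therefore equals $\bar G(R_t)$ for some $t\ge t_0$.

For that $t$, we have $G(R_t)\le\alpha$. Write $r=r(R_t)$. Eq. (A1) gives $P_M(\alpha)\le S(R_t)+r$, and also $S(R_t)+r\ge\mathcal L_*$. Therefore

$$
\frac{P_{\hat T}(\alpha)}{P_M(\alpha)}\ge1-\frac r{S(R_t)+r}\ge1-\frac r{\mathcal L_*}\ge1-\frac{384\,q^2E}{A'} ,
$$

by Eqs. (B2), (B4) and (B5). This proves Eq. (5). ∎

## Appendix C: Training procedure and proof of Theorem 2

We use the following property of $\rho$-estimators [19]. Given a finite family $\mathcal F$ of densities and $k$ independent draws from any density $f$, there is an estimator $\hat f\in\mathcal F$ such that, with probability at least $1-e^{-x}$,

$$
H^2(f,\hat f)\le C_0\Big[\min_{f'\in\mathcal F}H^2(f,f')+\frac{1+\ln|\mathcal F|+x}{k}\Big]. \tag{C1}
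$$

Here $C_0$ is a numerical constant.

Let $\delta$ denote the square bracket in Eq. (6). Since $M^q/A_M\ge1$, we may assume that $\delta$ is below any fixed constant. In particular, $D\le n$ and $n$ is large.

*The family.* Let $\mathcal F$ consist of the products $\gamma'e^{-\gamma'u}g'(z)$, with the parameters of $\gamma'\in[\gamma_-,\gamma_+]$ and $g'\in\mathcal M_K$ on a grid. A spacing equal to a fixed negative power of $n\Lambda$ approximates every such product to within $H^2\le1/n$. There are at most $4Kd^2$ parameters, so $\ln|\mathcal F|\le CD$.

*One threshold.* Let $f=\gamma e^{-\gamma u}g(z)$. For $j=0,\dots,n$, let $k_j$ be the number of glitch triggers with $u>j$. Apply Eq. (C1) to their values of $(u-j,z)$, and call the result $\hat f_j$.

Conditionally on $k_j$, these values are independent, with density proportional to $\gamma e^{-\gamma u}g_{u+j}(z)$. This function lies within Hellinger distance $\sqrt{B_g(j)}$ of $f$, and normalising it at most doubles the distance. Take $x=2\ln n$. With probability at least $1-2/n$,

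$$
H^2(f,\hat f_j)\le C_1\big[B_g(j)+\Delta+D/k_j\big]\quad\text{for all }j. \tag{C2}
$$

The constant $C_1$ depends only on $\gamma_\pm$. The bound is read as vacuous when $k_j=0$.

*Choice of threshold.* Let $\hat\jmath$ be the smallest $j$ such that

$$
H^2(\hat f_j,\hat f_i)\le8C_1D/k_i\quad\text{for all }i>j.
$$

The procedure returns $(\hat\gamma,\hat g)$ from $\hat f_{\hat\jmath}$. The signal model $\hat s$ is obtained in the same way, with the slope fixed at $a$.

*Analysis.* Define $t_0\ge0$ by $e^{-\gamma t_0}=D/(n\delta)$. The definition of $\delta$ gives $e^{-2\beta t_0}\le\delta$. Let $j_*$ be the smallest integer $j\ge t_0$ for which

$$
\bar k:=nc_ge^{-\gamma j}\le\frac{D}{5(b+1)\delta}.
$$

Then $j_*\le t_0+C\le n$, and $\bar k\ge cD/\delta\ge32\ln n$.

Since $B_g(j_*)\le1/4$, the mean of $k_{j_*}$ lies between $\bar k/4$ and $9\bar k/4$. Chernoff's inequality gives $\bar k/8\le k_{j_*}\le5\bar k$ with probability at least $1-2/n$.

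On these events, for every $i\ge j_*$,

$$
B_g(i)+\Delta\le(b+1)\delta\le D/k_i .
$$

Eq. (C2) then gives $H^2(f,\hat f_i)\le2C_1D/k_i$. By the triangle inequality, $j_*$ satisfies the selection rule, so $\hat\jmath\le j_*$. Consequently,

$$
H(f,\hat f_{\hat\jmath})\le H(f,\hat f_{j_*})+H(\hat f_{j_*},\hat f_{\hat\jmath})\le3\sqrt{2C_1D/k_{j_*}}\le C\sqrt\delta .
$$

Taking marginals does not increase $H$. Hence $H^2(g,\hat g)\le C\delta$. The two exponential marginals have squared distance $2(\sqrt\gamma-\sqrt{\hat\gamma})^2/(\gamma+\hat\gamma)$, so $(\kappa-1)^2\le C\delta$ and $\kappa\ge1/2$.

For signals, the same argument starts from the larger threshold $\gamma t_0/a$ and gives $H^2(s,\hat s)\le C\delta$. Thus $E\le C\delta$ with probability at least $1-8/n$.

Theorem 1 now applies for all

$$
\alpha\le\frac Dn\cdot\frac{c_gA_M}{5M^q\delta}.
$$

If the second factor is at least one, this covers $\alpha\le D/n$. Otherwise Eq. (6) is trivial for $C\ge5b$. ∎

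## Appendix D: Proof of Theorem 3

*A packing.* Let $k=\lfloor d/2\rfloor$. For $0<\eta<1$, there are at least $(c/\eta)^{k(d-k)}$ orthogonal projections $\Pi$ of rank $k$ in $\mathbb R^d$ with pairwise Frobenius distances at least $\eta\sqrt k$ [22].

Taking $\eta$ to be a small constant gives $N_1\ge16^{k(d-k)}$ matrices $U=(2\Pi-I)/\sqrt d$. They have a common spectrum, unit Frobenius norm and pairwise distances at least $c$.

Let $K'=\lfloor(K-1)/2\rfloor$, and consider words $\omega=(U_1,\dots,U_{K'})$. At most $2^{K'}N_1^{K'/4}\le N_1^{K'/2}$ words differ from a given word in fewer than $K'/4$ places. A greedy choice therefore gives $N\ge N_1^{K'/2}\ge4$ words that differ pairwise in at least $K'/4$ places. In particular, $\ln N\ge cKd^2$.

*The components.* Put $m=M^{-q}$ and $\epsilon^2=c_1M^q\delta_0\le c_1$, where $c_1$ is a small constant.

Let $\varphi_0$ and $\varphi_U$ be the densities $\mathcal N(0,I)$ and $\mathcal N(0,(I+\epsilon U)^{-1})$, restricted to a ball about the origin and normalised. A radius $C\sqrt{d+\ln n}$ makes the omitted mass at most $\epsilon^2/n$. Their ratio is

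$$
\ell_U=\varphi_U/\varphi_0\propto e^{-\epsilon z^TUz/2},
$$

with a normalisation that does not depend on $U$. Before truncation, its second moment is $\det(I+\epsilon U)/\det(I+2\epsilon U)^{1/2}\le e^{\epsilon^2}$. Hence

$$
\int\varphi_0\,(\ell_U-1)^2\le C\epsilon^2 . \tag{D1}
$$

*The populations.* Translate these densities to $K'+1$ disjoint balls, indexed by $j=0,\dots,K'$. This is possible within $|\mu_j|\le\Lambda$. Set

$$
s=\Big(1-\frac{Mm}2\Big)\varphi_0^{(0)}+\frac{Mm}{2K'}\sum_{j\ge1}\varphi_0^{(j)},
$$

$$
g_\omega=(1-m)\,\varphi_0^{(0)}+\frac m{2K'}\sum_{j\ge1}\big(\varphi_0^{(j)}+\varphi_{U_j}^{(j)}\big).
$$

Let $g^\circ$ be obtained from $g_\omega$ by replacing each $\varphi_{U_j}$ with $\varphi_0$. Define $u_0$ by $e^{-2\beta u_0}=\delta_0$, so that $e^{-\gamma u_0}=Kd^2/(n\delta_0)$.

Take $c_s=c_g=1$ and $s_u=s$. The background $G_\omega$ has $g_u=g^\circ$ for $u<u_0$, and $g_u=g_\omega$ for $u\ge u_0$.

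By construction, $s\le Mg_u$, $\Delta\le1/n$ and $1\le A_M\le3/2$. By Eq. (D1), $H^2(g^\circ,g_\omega)\le Cm\epsilon^2\le\delta_0$, so Eq. (2) holds.

Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence and using Eq. (D1) again,

$$
n\,\mathrm{KL}(G_\omega\|G_{\omega'})\le Cne^{-\gamma u_0}m\epsilon^2=Cc_1Kd^2\le\tfrac14\ln N . \tag{D2}
$$

*No statistic suits two backgrounds.* Let $y_\omega=s/(Mg_\omega)$. On ball $j\ge1$, it equals $1/(1+\ell_{U_j})$. By rotational symmetry, $A_M$ does not depend on $\omega$.

Define $t$ by $e^{-\gamma t}A_Mm=\alpha$. Then $t\ge u_0$, because $\alpha\le Kd^2/n$ and $M^q\delta_0\le1$. In the notation of Appendix B, the optimal region for $G_\omega$ is $\{v<y_\omega\}$. The multiplier $\lambda$ and the optimum $P_*=Z_tA_Mm$ are the same for all $\omega$.

Consider a ball on which two words carry different matrices $U$ and $U'$. There,

$$
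\ln(\ell_{U'}/\ell_U)=\epsilon X,\qquad X=\tfrac12z^T(U-U')z .
$$

For standard Gaussian $z$, the quadratic form $X$ has mean zero and variance at least $c$. Like every centred Gaussian quadratic form, it satisfies $\mathbb EX^4\le15(\mathbb EX^2)^2$. Hölder's inequality gives $\mathbb EX_+\ge\frac12(\mathbb EX^2/15)^{1/2}$. The Paley–Zygmund inequality then gives $\Pr(X\ge c)\ge1/240$.

By Eq. (D1), both $\ell_U$ and $\ell_{U'}$ lie in $[1/2,2]$, except on a set of probability $C\epsilon^2$. For small $c_1$, it follows that

$$
y_\omega-y_{\omega'}\ge c\epsilon,\qquad y_\omega,\,y_{\omega'}\in[1/3,\,2/3]
$$

on a set of $\varphi_0$-probability at least $1/500$.

At least a quarter of the $K'$ balls are of this kind. The union $\mathcal Z$ of these sets therefore has $\int_{\mathcal Z}\sigma\ge cm$. Since $g_\omega,g_{\omega'}\ge\sigma$, the integral in Eq. (A3) is at least

$$
Z_t\int_{\mathcal Z}\sigma\int_{y_{\omega'}}^{y_\omega}\min(y_\omega-v,\ v-y_{\omega'})\,\nu(dv)\,dz\ge cZ_tm\epsilon^2 .
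$$

The same bound holds with $\omega$ and $\omega'$ exchanged. By Eq. (A2), the losses of any one statistic under $G_\omega$ and $G_{\omega'}$ sum to at least $2c_2\epsilon^2$, for some $c_2>0$.

A statistic therefore has loss below $c_2\epsilon^2$ for at most one word. Use that word as an estimate of $\omega$. By Fano's inequality [23] and Eq. (D2), for some $\omega$ this estimate fails with probability at least

$$
1-\frac14-\frac{\ln2}{\ln N}\ge\frac14 .
$$

On that event, the loss is at least $c_2\epsilon^2=c\,M^q\delta_0$. ∎

## Appendix E: Proof of Theorem 4

*(a)* Let $\ell=\ln(p_s/p_g)$, let $\hat\ell$ be its fitted version, and put $X=1+u+|z|^2$. We may assume that $\delta$ is small. The logarithm of each mixture term changes by at most $C\delta X$, so $|\hat\ell-\ell|\le C\delta X$. Also, $\partial_u\ell\ge k_1:=\min_j\gamma_j-a>0$, and $\hat\ell$ is strictly increasing in $u$.

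The variable $X$ has an exponential moment under both $S$ and $G$. We can therefore choose

$$
\Omega=\{X\le C\ln[1/(\alpha\delta)]\}
$$

so that its complement has probability at most $(\alpha\delta)^2$ under each. On $\Omega$, we have $|\hat\ell-\ell|\le\eta:=C\delta\ln[1/(\alpha\delta)]$. We may assume $\eta\le1$.

Choose $\lambda$ so that $R=\{\hat\ell>\ln\lambda\}$ has $G(R)=\alpha$. On $R\cap\Omega$ we have $\lambda p_g\le e\,p_s$, which gives $\lambda\le2e/\alpha$. The complement of $\Omega$ thus contributes at most $(1+\lambda)(\alpha\delta)^2\le C\alpha\delta^2$ to $r(R)$.

Inside $\Omega$, the set $R\triangle R_\lambda$ lies in the strip $|\ell-\ln\lambda|\le\eta$. On this strip, $|p_s-\lambda p_g|\le2\eta p_s$.

For each $z$, the strip is an interval of length at most $2\eta/k_1$. If it starts at $u=\tau$, then $\ell>\ln\lambda+1$ for all $u>\tau+2/k_1$. Since $p_s$ is exponential in $u$,

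$$
S(\text{strip})\le C\eta\,S(\ell>\ln\lambda+1)\le C\eta\,\big[S(R)+(\alpha\delta)^2\big].
$$

Both $S(R)$ and $\alpha$ are at most $P_*(\alpha)$. Hence $r(R)\le C(\eta^2+\delta^2)P_*(\alpha)$, and Eq. (A1) completes the proof.

*(b)* Put $L=\ln(1/\alpha)$ and $\delta=c_1\min(n^{-1/2},1/L)$, with $c_1$ small. Let

$$
s=\tfrac12\sum_{j=\pm1}\mathcal N(z|j,1),\qquad
p_g^\pm=\tfrac12\sum_{j=\pm1}(\gamma\pm j\delta)\,e^{-(\gamma\pm j\delta)u}\,\mathcal N(z|j,1).
$$

The reflection $z\to-z$ exchanges the two backgrounds, so their optimal regions $R^\pm$ have the same $\lambda$. For $u\le CL$, uniformly in $z$,

$$
\ell^\pm=\ln\frac a\gamma+(\gamma-a)u\pm\delta\Big(u-\frac1\gamma\Big)\tanh z+O(\delta^2L^2).
$$

In this range, each level curve of $\ell^\pm$ lies within $O(1)$ of a constant value $u=\tau$. The region above it has false alarm probability of order $e^{-\gamma\tau}$. The optimal boundaries therefore lie at $u=L/\gamma+O(1)$, and $P_*$ is of order $e^{-aL/\gamma}$.

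Near these boundaries, $\ell^+-\ell^-\ge c\delta L$ for $1\le z\le2$. The derivatives $\partial_u\ell^\pm$ are bounded above and below. For each such $z$, the set $R^+\setminus R^-$ thus contains an interval of length $c\delta L$ on which both $|\ell^\pm-\ln\lambda|\ge c\delta L$. Reflection gives the same statement for $R^-\setminus R^+$.

By Eqs. (A2) and (A3), the two losses of any statistic sum to at least $c\delta^2L^2$. On the other hand, convexity gives $n\,\mathrm{KL}(p_g^+\|p_g^-)\le Cn\delta^2\le1/2$. By Pinsker's inequality, every test between the two backgrounds errs with probability at least $1/4$ under one of them. The conclusion follows as in Appendix D. ∎

## Appendix F: Proof of Theorem 5

*(a)* Fix a closed ball $\mathcal Z$ of shapes. As $u\to\infty$, each mixture is dominated by its component with the smallest $(\Sigma^{-1})_{uu}$. Uniformly on $\mathcal Z$,

$$
T=k_0\,(u+h\cdot z+h_0)^2+O(1),
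$$

where $k_0\ne0$ by genericity. The quantities $k_0$, $h$ and $h_0$ do not depend on $\mathcal Z$. Let $R$ be the acceptance region at level $\alpha$, and let $R_{\mathcal Z}$ be its part with $z\in\mathcal Z$.

If $k_0<0$, then $R_{\mathcal Z}$ stays in a bounded range of $u$ as $\alpha\to0$. The ratio $p_s/p_g$ is bounded there, so $S(R_{\mathcal Z})\le C\alpha=o(\alpha^\theta)$.

If $k_0>0$, the threshold on $T$ tends to infinity. Taking a square root in the expansion shows that $R_{\mathcal Z}=\{u+h\cdot z>\tau+o(1)\}$, with $\tau\to\infty$. Therefore

$$
S(R_{\mathcal Z})=(1+o(1))\,e^{-a\tau}\int_{\mathcal Z}s\,e^{ah\cdot z},\qquad
\alpha\ge(1+o(1))\,e^{-\gamma\tau}\int_{\mathcal Z}g\,e^{\gamma h\cdot z}.
$$

In both cases, we bound the part of $R$ outside $\mathcal Z$ by Eq. (3). This gives

$$
\limsup_{\alpha\to0}\frac{P_T(\alpha)}{\alpha^\theta}\le\frac{\int_{\mathcal Z}s\,e^{ah\cdot z}}{\big(\int_{\mathcal Z}g\,e^{\gamma h\cdot z}\big)^\theta}+\Big(\int_{\mathcal Z^c}s^qg^{1-q}\Big)^{1/q}.
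$$

As $\mathcal Z$ increases to $\mathbb R^d$, the right-hand side tends to $J(h\cdot z)$.

*(b)* Let $\phi=\ln\psi(x/x_0)$, and let $Q$ be the probability density proportional to $s^qg^{1-q}$. Let $Y$ be $e^{\gamma(\phi-\phi_*)}$ divided by its mean under $Q$. Substitution gives $J(\phi)/J_*=\mathbb E_QY^\theta$.

For $0<\eta<1$, split this expectation according to the size of $Y$. Using $\mathbb E_QY=1$ and Hölder's inequality,

$$
\mathbb E_QY^\theta\le\eta^\theta+\eta^{1-\theta}+Q(\eta<Y<1/\eta)^{1-\theta}.
$$

Up to a bounded error, $\ln Y$ is a piecewise linear function of $\ln x$. Its two slopes are $\gamma[p-1/(\gamma-a)]$ and $-\gamma/(\gamma-a)$, and both are nonzero. The last event therefore confines $\ln x$ to a set of length at most $C[1+\ln(1/\eta)]$, whatever the value of $x_0$.

Under $Q$, the vector $z$ is an isotropic Gaussian. Thus $\ln x$ is an affine function of a $\chi^2_d$ variable, with a nonzero slope that does not depend on $d$. Its density is $O(d^{-1/2})$. Letting $d\to\infty$ and then $\eta\to0$ proves the claim. ∎
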